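\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spn}{\operatorname{span}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}

\begin{document}
\title{Semigroups of Integer Points in Simple Cones:\\ A Short Proof of Finite Generation up to Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman, De Loera, Xu, and Zhang gave an eigenvalue condition under which the integer points of a simple irrational cone are finitely generated up to symmetry. We prove their theorem by two applications of the pigeonhole principle, without the Dirichlet unit theorem. We then examine what happens when eigenvalues repeat.
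\end{abstract}
\maketitle

\section{Introduction}

The \emph{conical semigroup} of a convex cone $C\subseteq\RR^n$ is the set $S_C:=C\cap\ZZ^n$ under addition. A nonzero element of $S_C$ is \emph{indecomposable} if it is not a sum of two nonzero elements of $S_C$. For a pointed rational polyhedral cone the indecomposables form the finite Hilbert basis, familiar from toric geometry and integer optimization. Other cones can have infinitely many indecomposables, and one may then ask whether finitely many suffice up to symmetry.

In number theory this question has long been studied for the totally positive integers of a totally real field (see the survey \cite{Kala}). There the indecomposables have bounded norm \cite{Brunotte,DS}, so they fall into finitely many classes modulo totally positive units. Kala and Yatsyna \cite[Theorem 5]{KY} found a very short proof of such a bound: by Minkowski's theorem, a nonzero square can be subtracted from any element of large norm. Their argument is adapted to ideals of real quadratic fields in \cite[Lemma 5.1]{FK}, and bounds for other sign patterns appear in \cite{MPY}.

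For general cones the question was formalized by De Loera, Marsters, Xu, and Zhang \cite{DMXZ}.

\begin{definition}\label{def:RG}
A cone $C\subseteq\RR^n$ is \emph{$(R,G)$-finitely generated} if there are a finite set $R\subseteq S_C$ and a finitely generated group $G\subseteq\GL(n,\ZZ)$ preserving $C$ such that each element of $S_C$ is a finite sum of vectors $Tr$ with $T\in G$ and $r\in R$.
\end{definition}

The original definition allows any linear action of $G$ that preserves $C$ and $S_C$. For full-dimensional cones this is no more general, since such an action preserves $S_C-S_C=\ZZ^n$.

We write $[u]$ for the ray spanned by $u$, and call it \emph{rational} if it contains a nonzero rational vector. A cone $C\subset\RR^n$ is \emph{simple} if it is generated by a basis $u_1,\dots,u_n$ of $\RR^n$. In that case $H_C$ denotes the group of all $T\in\GL(n,\ZZ)$ for which each $u_i$ is an eigenvector with positive eigenvalue. This group preserves $C$ and permutes the indecomposables of $S_C$.

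\subsection{Contributions}
We give a short proof of the main theorem of Blekherman, De Loera, Xu, and Zhang \cite[Theorem 5]{BDXZ}, their sufficient condition for simple cones.

\begin{theorem}\label{thm:main}
Let $C\subset\RR^n$ be a simple cone with extreme rays $[u_1],\dots,[u_n]$. Suppose that $A\in\QQ^{n\times n}$ satisfies $Au_i=\lambda_iu_i$ for all $i$, and that the eigenvalue $\lambda_i$ of each irrational ray $[u_i]$ is distinct from all $\lambda_j$ with $j\ne i$. Then $C$ is $(R,H_C)$-finitely generated for some finite $R\subset S_C$.
\end{theorem}

The proof in \cite{BDXZ} builds a product of number fields from $A$ and applies the Dirichlet unit theorem to orders in that product. It then uses fundamental domains in logarithmic coordinates, and an induction over the factors, to move every integer point into one rational subcone. The set $R$ is the Hilbert basis of that subcone.

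The proof in Section~\ref{sec:proof} needs none of these steps. We rescale the $u_i$ so that $\ZZ^n$ is closed under coordinatewise multiplication in this basis. One pigeonhole argument then bounds the product of the nonzero coordinates of an indecomposable, and a second sorts the indecomposables into finitely many orbits. No symmetries are constructed in advance, because they arise as quotients of indecomposables.

Both pigeonhole arguments come from number fields. The first is the square subtraction of Kala and Yatsyna, with Blichfeldt's principle \cite{Blichfeldt} in place of Minkowski's theorem. The second is the classical congruence argument showing that an order has finitely many non-associate elements of a given norm \cite[Chapter 2, \S2]{BS}. What we add is the rescaling, and a form of these arguments that treats all faces of $C$ at once, however the characteristic polynomial of $A$ factors. Both are proved in full below.

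The hypothesis needs a comment. In \cite{BDXZ} the rays $[u_1],\dots,[u_k]$ are rational, the eigenvalues are positive (which we do not need), and $\lambda_{k+1},\dots,\lambda_n$ are required to be ``distinct''. If this means only distinct from one another, the statement has exceptions. For instance, $A=I$, $u_1=(1,0)$, $u_2=(1,\sqrt2)$ would qualify, and this cone is not $(R,G)$-finitely generated (compare \cite[Section 4]{DMXZ}). In fact every additional case allowed by that reading is an exception.

\begin{proposition}\label{prop:sharp}
Let $C\subset\RR^n$ be a simple cone with extreme rays $[u_1],\dots,[u_n]$, the first $k$ of them rational. Suppose that $A\in\QQ^{n\times n}$ satisfies $Au_i=\lambda_iu_i$ for all $i$, with $\lambda_{k+1},\dots,\lambda_n$ pairwise distinct. If $A$ does not satisfy the hypothesis of Theorem~\ref{thm:main}, then $C$ is not $(R,G)$-finitely generated.
\end{proposition}

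So, under either reading, Theorem~\ref{thm:main} contains every true instance of \cite[Theorem 5]{BDXZ}. It is also conjectured in \cite{BDXZ} that the eigenvalue condition is necessary. As an application of Theorem~\ref{thm:main} in the plane, we show that it is not.

\begin{proposition}\label{prop:converse}
There is an $(R,G)$-finitely generated simple cone in $\RR^4$ with four irrational extreme rays $[u_1],\dots,[u_4]$ such that every rational matrix with eigenvectors $u_1,\dots,u_4$ has a repeated eigenvalue.
\end{proposition}

The two propositions are proved in Section~\ref{sec:repeated}. They play no part in the proof of Theorem~\ref{thm:main}.

\section{Simple cones and \texorpdfstring{$(R,G)$}{(R,G)}-finite generation}\label{sec:proof}

Throughout this section, coordinates refer to the basis $u_1,\dots,u_n$. Thus $x=\sum_ix_iu_i$, and $C$ is given by $x_1,\dots,x_n\ge0$.

\subsection{Properties of simple cones}
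We first record two standard facts.

\begin{lemma}\label{lem:basic}
For any simple cone $C$, every element of $S_C$ is a sum of indecomposables, and the group $H_C$ is finitely generated.
\end{lemma}
\begin{proof}
For $x\in S_C$ the box $\{y:0\le y_i\le x_i\text{ for all }i\}$ contains finitely many integer points. If $x$ is a sum of two nonzero elements of $S_C$, then their boxes contain fewer, so the first claim follows by induction.

Taking logarithms of the eigenvalues at $u_1,\dots,u_n$ embeds $H_C$ in the additive group $\RR^n$. The image is discrete because a bounded set of integer matrices is finite, and discrete subgroups of $\RR^n$ are finitely generated.
\end{proof}

\subsection{Proof of the sufficient condition}
It remains to show that the indecomposables form finitely many $H_C$-orbits. Our tool is the product
\[
x*y:=\sum_{i=1}^nx_iy_i\,u_i ,
\]
which depends on how the $u_i$ are scaled. The matrix $A$ is used only to choose the scaling.

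\begin{lemma}\label{lem:product}
Under the hypothesis of Theorem~\ref{thm:main}, the $u_i$ can be rescaled by positive factors so that $x*y\in\ZZ^n$ for all $x,y\in\ZZ^n$.
\end{lemma}
\begin{proof}
Let $D$ be the additive group of integer matrices that are diagonal in the basis $u_1,\dots,u_n$. We claim that each projection $P_i:x\mapsto x_iu_i$ lies in the real span of $D$. Number the rays so that the rational ones are exactly $[u_1],\dots,[u_k]$; then $\lambda_1,\dots,\lambda_k\in\QQ$. For $i>k$ the claim holds because $P_i=\prod_{j\ne i}(A-\lambda_jI)/(\lambda_i-\lambda_j)$ is a real polynomial in $A$. For $i\le k$, note that $\spn\{u_{k+1},\dots,u_n\}$ is the image of the rational matrix $\prod_{j\le k}(A-\lambda_jI)$. So the kernel and image of $P_i$ have rational bases, and $P_i$ is itself rational.

Pick an integer point $v$ in the interior of $C$. The real span of the subgroup $Dv\subseteq\ZZ^n$ contains every $P_iv=v_iu_i$, so $Dv$ has finite index $d$ in $\ZZ^n$. Rescale the $u_i$ so that all coordinates of $v$ equal $d$. Given $x\in\ZZ^n$, write $dx=Bv$ with $B\in D$. Comparing coordinates gives $Bu_i=x_iu_i$ for all $i$. Hence $x*y=By\in\ZZ^n$ for every $y\in\ZZ^n$.
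\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Scale the $u_i$ as in Lemma~\ref{lem:product}. For an indecomposable $x\in S_C$, put
\[
J:=\{i:x_i>0\},\qquad N:=\prod_{i\in J}x_i,\qquad V_J:=\spn\{u_i:i\in J\},\qquad L_J:=V_J\cap\ZZ^n .
\]
The group $L_J$ contains $x*\ZZ^n$, which spans $V_J$. So $L_J$ is a full-rank lattice in $V_J$. Let $\Delta_J$ be its covolume in our coordinates. Multiplication by $x$ maps $L_J$ into itself and has determinant $N$ on $V_J$. Therefore $N=[L_J:x*L_J]$ is a positive integer, and
\begin{equation}\label{eq:index}
NL_J\subseteq x*L_J .
\end{equation}
Call the triple $(J,\,N,\,x\bmod N\ZZ^n)$ the \emph{type} of $x$.

\smallskip
\emph{There are finitely many types.} It suffices to show that $N\le\Delta_J^2$. Otherwise the box $\prod_{i\in J}[0,\sqrt{x_i})$ in $V_J$ has volume $\sqrt N>\Delta_J$, so two of its points have the same image in $V_J/L_J$. Their difference is a nonzero $y\in L_J$ with $y_i^2<x_i$ for all $i\in J$. Then $y*y$ and $x-y*y$ are nonzero elements of $S_C$ with sum $x$, a contradiction.

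\smallskip
\emph{Indecomposables $x,x'$ of the same type lie in the same $H_C$-orbit.} We have $x'-x\in NL_J$, so \eqref{eq:index} gives $x'=x+z*x$ for some $z\in L_J$. The linear map
\[
T:y\mapsto y+z*y
\]
sends $\ZZ^n$ into $\ZZ^n$ and $x$ to $x'$. It multiplies $u_i$ by $x_i'/x_i>0$ if $i\in J$, and by $1$ otherwise. Thus $\det T=N/N=1$, and $T\in H_C$.

\smallskip
Let $R$ consist of one indecomposable of each type that occurs. Then $R$ is finite and $H_CR$ contains every indecomposable, so Lemma~\ref{lem:basic} completes the proof.
\end{proof}

\begin{example}
Let $C$ be generated by $(\pm1,\sqrt2)$, as in \cite[Example 3]{BDXZ}. After rescaling, the point $(p,q)$ has coordinates $q\pm p\sqrt2$, and $*$ is multiplication in $\ZZ[\sqrt2]$. Every indecomposable satisfies $N=q^2-2p^2\le8$. The points $(0,1)$ and $(2,3)$ both have $N=1$, and for this pair the proof produces the symmetry $T=\left(\begin{smallmatrix}3&2\\4&3\end{smallmatrix}\right)$.
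\end{example}

\section{Simple cones with repeated eigenvalues}\label{sec:repeated}

\subsection{Eigenvalues shared with rational rays}
We now justify our reading of the hypothesis. The passage from $G$ to $H_C$ below follows the idea of \cite[Lemma 14]{BDXZ}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Some irrational ray $[u_j]$ shares its eigenvalue with other rays, and these must be among $[u_1],\dots,[u_k]$. Hence $\lambda_j\in\QQ$, and $W:=\ker(A-\lambda_jI)$ is a rational subspace spanned by $u_j$ and some of $u_1,\dots,u_k$.

Any $T\in H_C$ restricts to an automorphism of the lattice $W\cap\ZZ^n$, and of each lattice $\RR u_i\cap\ZZ^n$ with $i\le k$. These restrictions have positive determinant, hence determinant $1$. So $T$ fixes $u_1,\dots,u_k$, and then also $u_j$. That is, $H_C$ fixes $W$ pointwise.

Suppose that $C$ is $(R,G)$-finitely generated. The group $G$ permutes the extreme rays of $C$. If $T,T'\in G$ induce the same permutation, then $T'T^{-1}\in H_C$, so $Tr\in W$ implies $T'r=Tr$. Thus $X:=GR\cap W$ has at most $n!\,|R|$ elements. Since $C\cap W$ is a face of $C$, each of its integer points is a sum of elements of $X$. The cone generated by $X$ is closed and contains the rational points of $C\cap W$, which are dense in $C\cap W$. So $X$ generates the cone $C\cap W$, and its extreme ray $[u_j]$ is rational, a contradiction.
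\end{proof}

\subsection{A four-dimensional \texorpdfstring{$(R,G)$}{(R,G)}-finitely generated cone}
Our example is modeled on the cone of \cite[Proposition 24]{BDXZ}, which is not $(R,G)$-finitely generated. The essential change is that a coefficient $2$ in one facet inequality is replaced by a unit.

Let $K=\QQ(\sqrt2)\subset\RR$, with conjugation $t\mapsto\bar t$, and let $\OO=\ZZ[\sqrt2]$. Put $\varepsilon=3-2\sqrt2$, so that $\bar\varepsilon=\varepsilon^{-1}>1$. The basis $1,\sqrt2$ identifies $\ZZ^4\subset\QQ^4$ with $\OO^2\subset K^2$, whose points we write as $(a,b)$. The functions $a,b,\bar a,\bar b$ extend to independent linear forms on $\RR^4$, so
\[
C:=\{a\ge0,\quad b\ge0,\quad \bar b\le\bar a,\quad \bar b\le\bar\varepsilon\,\bar a\}\subset\RR^4
\]
is a simple cone. Let $[u_i]$ be the extreme ray on which the $i$-th inequality is strict.

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
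The rational points of the four facet hyperplanes form the distinct $K$-lines spanned by $(0,1)$, $(1,0)$, $(1,1)$, and $(1,\varepsilon)$. A nonzero rational point therefore lies on at most one facet, and no extreme ray is rational. If $A$ is a rational matrix with $Au_i=\lambda_iu_i$, then $A(a,b)=(\lambda_1a,\lambda_2b)$ on $K^2$. As $A$ preserves the third hyperplane, it maps $(1,1)$ into $K(1,1)$. Hence $\lambda_1=\lambda_2$.

For finite generation, put $\OO_\pm:=\{t\in\OO:t\ge0,\ \pm\bar t\ge0\}$. We claim that
\begin{equation}\label{eq:sum}
S_C=\OO_+(1,0)+\OO_+(1,1)+\OO_-(0,1)+\OO_-(1,\varepsilon).
\end{equation}
Each summand satisfies the four inequalities. Conversely, any $(a,b)\in S_C$ can be written as
\[
(a,b)=\begin{cases}
a\,(1,0)+b\,(0,1)&\text{if }\bar b\le0\le\bar a,\\
(a-b)(1,0)+b\,(1,1)&\text{if }\bar b>0\text{ and }b\le a,\\
(b-a)(0,1)+a\,(1,1)&\text{if }\bar b>0\text{ and }b>a,\\
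(a-b/\varepsilon)(1,0)+(b/\varepsilon)(1,\varepsilon)&\text{if }\bar a<0\text{ and }b\le\varepsilon a,\\
(b-\varepsilon a)(0,1)+a\,(1,\varepsilon)&\text{if }\bar a<0\text{ and }b>\varepsilon a.
\end{cases}
\]
In each line the coefficients lie in $\OO$, and the stated conditions together with the inequalities of $C$ give them the signs required in \eqref{eq:sum}.

The sets $\OO_\pm\subset\OO\cong\ZZ^2$ are the conical semigroups of two plane cones $C_\pm$. Theorem~\ref{thm:main} applies to both, with multiplication by $\varepsilon$ as the matrix. Every element of $H_{C_\pm}$ commutes with multiplication by $\sqrt2$, so it is multiplication by a unit of $\OO$. Both groups therefore equal $U:=\{\eta\in\OO^\times:\eta,\bar\eta>0\}$. Thus $U$ is finitely generated, and each of $\OO_\pm$ is generated by finitely many $U$-orbits. Scalar multiplication by $U$ on $\OO^2$ preserves $C$, and \eqref{eq:sum} shows that $S_C$ is also generated by finitely many $U$-orbits.
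\end{proof}

\end{document}
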